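\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cc}{{\mathfrak c}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Small powers of countably compact groups]{A short proof of Tomita's theorem on small powers of countably compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H$ be an infinite Abelian topological group without non-trivial convergent sequences, and let $2\leq\kappa\leq\omega$, or $2\leq\kappa\leq\omega_1$ if $H$ is torsion. Tomita proved in ZFC that if $H^\lambda$ is countably compact for all $\lambda<\kappa$, then there is a topological group $G$ for which $\kappa$ is the least cardinal with $G^\kappa$ not countably compact. We give a short, self-contained proof. A single recursion covers both kinds of groups and all values of $\kappa$, and the Continuum Hypothesis needs no separate argument. As in the original theorem, $G$ is free Abelian if $H$ is non torsion and has prime exponent if $H$ is torsion.
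\end{abstract}

\maketitle

\section{Introduction}

\subsection{Products and groups without non-trivial convergent sequences}

Infinite countably compact groups without non-trivial convergent sequences were first constructed by Hajnal and Juh\'asz \cite{HaJu76} under CH and by van Douwen \cite{vD80} under Martin's Axiom. Van Douwen also found, in ZFC, their connection with products: a Boolean group of this kind has two countably compact subgroups with a product that is not countably compact. Tomita \cite{To05} later obtained, from any Abelian group of this kind, a single countably compact group whose square is not countably compact.

Such groups are now known to exist in ZFC. A Boolean one is due to Hru\v s\'ak, van Mill, Ramos-Garc\'\i a and Shelah \cite{HvMRS21}. In recent preprints, Rodrigues, Szeptycki and Tomita \cite{RST26} give a Boolean one with countably compact $\omega$-th power, and Trianon Fraga and Rodrigues \cite{TR26} give torsion-free ones.

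\subsection{Comfort's question on powers}

The following is Question 477 in \cite{Co90}.

\begin{question}[Comfort]
Is each cardinal $\kappa$ with $1\leq\kappa\leq 2^\cc$ the least exponent at which the powers of some topological group fail to be countably compact?
\end{question}

An infinite discrete group settles $\kappa=1$, so from now on $\kappa\geq 2$. Hart and van Mill \cite{HvM91} gave an example for $\kappa=2$ under Martin's Axiom for countable posets. Tomita \cite{To05fm} gave examples for all $\kappa\leq 2^\cc$ from $2^\cc$ selective ultrafilters and $2^{<2^\cc}=2^\cc$.

\subsection{Tomita's theorem and the present proof}

The main theorem of \cite{To19} is a ZFC reduction in the style of van Douwen's. Suppose that $H$ is an infinite Abelian topological group without non-trivial convergent sequences and that $H^\lambda$ is countably compact for all $\lambda<\kappa$. If $H$ is non torsion and $\kappa\leq\omega$, then a free Abelian group answers Comfort's question for $\kappa$. If $H$ is torsion and $\kappa\leq\omega_1$, then a group of prime exponent does. We prove these statements as Theorems \ref{thm.free} and \ref{thm.torsion}.

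The only earlier proof we know is that of \cite{To19}. It reduces the problem to independent tuples of sequences, builds a tree of open boxes in a power of $H$, and then runs three transfinite recursions: to choose independent accumulation points, to refine the topology, and to select a subgroup. The steps are adapted to each of the two algebraic cases, and the last one is done again for $\kappa=\omega_1=\cc$.

We keep Tomita's underlying ideas. A Cantor scheme supplies many accumulation points, compact coordinates distinguish limits along different ultrafilters (see also \cite{To05fm}), and a comparison of ranks finds an element to leave out of the group. Closing off while leaving out unwanted points goes back, for groups, to \cite{vD80}. The simplification comes from three changes.

\begin{enumerate}
\item The Cantor scheme becomes a purely topological lemma about countably many sequences. We apply it to all linear combinations of a tuple at once, so independent tuples and open boxes are not needed.
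\item The refinement is made in advance, by multiplying $H$ by one explicit compact group. Only one recursion remains.
\item An almost disjoint family places the sequence that will have no accumulation point in the $\kappa$-th power of a \emph{countable} subgroup. Thus $\kappa=\omega_1=\cc$ is no longer a special case.
\end{enumerate}

The proof uses only textbook facts. The constructions cited above are used only in the examples that follow the theorems.

\section{The construction}

All spaces are Hausdorff, and groups are Abelian unless we say otherwise. Let $f$ be a sequence in a space and let $A\subseteq\omega$ be infinite. A point is an \emph{accumulation point} of $f|_A$ if each of its neighborhoods contains $f(n)$ for infinitely many $n\in A$. Equivalently, it is the $p$-limit of $f$ for some free ultrafilter $p$ on $\omega$ with $A\in p$. A space is countably compact if every sequence has an accumulation point. It is \emph{without non-trivial convergent sequences} if every convergent sequence is eventually constant.

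\subsection{Accumulation points outside a small set}

\begin{lemma}\label{lem.avoid}
Let $Y$ be a regular countably compact space without non-trivial convergent sequences. Let $\mathcal F$ be a countable family of sequences in $Y$ and let $T\subseteq Y$ have size less than $\cc$. Then there is an infinite $A\subseteq\omega$ such that, for each $f\in\mathcal F$, either $f|_A$ is eventually constant or it has no accumulation point in $T$.

In particular, if $Y$ is infinite then $|Y|\geq\cc$.
\end{lemma}

\begin{proof}
Every sequence has a constant or a one-to-one subsequence. By diagonalizing, we find an infinite $B\subseteq\omega$ on which each member of $\mathcal F$ is eventually constant or eventually one-to-one. If all are of the first kind, take $A=B$. Otherwise list those of the second kind as $f_0,f_1,\dots$, allowing repetitions.

Given $k$, any two infinite sets $M,N\subseteq B$ have infinite subsets $M',N'$ such that $f_k[M']$ and $f_k[N']$ have disjoint closures. Indeed, let $x$ be an accumulation point of $f_k|_M$. Since $f_k|_N$ does not converge to $x$, there is an open $U\ni x$ such that $N'=N\setminus f_k^{-1}[U]$ is infinite. Take an open $V\ni x$ with $\overline V\subseteq U$ and put $M'=M\cap f_k^{-1}[V]$.

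Set $B_\emptyset=B$. Given $B_s$ with $s\in 2^m$, start from $M=N=B_s$ and shrink in this way for $k=0,\dots,m$. We get infinite sets $B_{s^\frown 0},B_{s^\frown 1}\subseteq B_s$ with
\[
\overline{f_k[B_{s^\frown 0}]}\cap\overline{f_k[B_{s^\frown 1}]}=\emptyset\qquad\text{for all }k\leq m.
\]
For each $t\in 2^\omega$, choose an infinite $A_t\subseteq B$ such that $A_t\setminus B_{t|_m}$ is finite for all $m$. The accumulation points of $f_k|_{A_t}$ lie in $\overline{f_k[B_{t|_m}]}$ for all $m$. Hence, if $t\neq t'$ and $t|_k=t'|_k$, then $f_k|_{A_t}$ and $f_k|_{A_{t'}}$ have no common accumulation point. So each pair $(x,k)\in T\times\omega$ rules out at most $2^k$ of the sets $A_t$, and fewer than $\cc$ branches $t$ are ruled out in all. Let $A=A_t$ for any other $t$.

If $Y$ were infinite and of size less than $\cc$, then $T=Y$ and a one-to-one sequence would contradict countable compactness.
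\end{proof}

\subsection{Refining the topology}

\begin{notation}\label{not.setting}
For the rest of this section, either
\[
R=\Z\text{ and }2\leq\kappa\leq\omega,\qquad\text{or}\qquad R=\Z_P\text{ and }2\leq\kappa\leq\omega_1,
\]
where $P$ is a prime and $\Z_P=\Z/P\Z$. The words independent, free and rank refer to $R$-modules. We fix a topological group $H$ that is an $R$-module, has no non-trivial convergent sequences, and contains a countably infinite independent set $D$. We assume that $H^\lambda$ is countably compact for all $\lambda<\kappa$.
\end{notation}

Let $C$ be the circle group if $R=\Z$, and let $C=\Z_P$ otherwise. Fix $c\in C$ with $rc\neq0$ for all nonzero $r\in R$. Put
\[
K=C^{\mathcal P(D)},\qquad \Gamma=H\times K,
\]
and let $\pi:\Gamma\to H$ be the projection. The product of a countably compact space and a compact space is countably compact, so $\Gamma^\lambda$ is countably compact for all $\lambda<\kappa$.

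For an ultrafilter $u$ on $D$, define $\chi_u\in K$ by $\chi_u(B)=c$ if $B\in u$ and $\chi_u(B)=0$ otherwise. We identify each $d\in D$ with its principal ultrafilter, and set
\[
e_d=(d,\chi_d),\qquad E=\langle e_d:\,d\in D\rangle\subseteq\Gamma .
\]
Since $D$ is independent, $E$ is free and countably infinite, and $\pi|_E$ is one-to-one.

As $\kappa\leq\cc$, there are infinite sets $D_\xi\subseteq D$, for $\xi<\kappa$, with pairwise finite intersections. Fix bijections $d_\xi:\omega\to D_\xi$ and let
\[
z_n=(e_{d_\xi(n)})_{\xi<\kappa}\in E^\kappa\qquad(n\in\omega).
\]
Let $X$ be the set, possibly empty, of accumulation points of $(z_n:\,n\in\omega)$ in $\Gamma^\kappa$. For $y\in X$, put $L_y=\langle y_\xi:\,\xi<\kappa\rangle$.

\begin{lemma}\label{lem.direct}
Each $L_y$ is free of rank $\kappa$, and the sum $E+\sum_{y\in X}L_y$ is direct.
\end{lemma}

\begin{proof}
For each $y\in X$, choose a free ultrafilter $q_y$ on $\omega$ such that $y$ is the $q_y$-limit of $(z_n:\,n\in\omega)$. Limits are unique, so the $q_y$ are pairwise distinct. The $K$-coordinate of $y_\xi$ is $\chi_{u(y,\xi)}$, where
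\[
u(y,\xi)=\{B\subseteq D:\,d_\xi^{-1}[B]\in q_y\}.
\]
This is a free ultrafilter containing $D_\xi$, so it determines $\xi$. Since $d_\xi$ is one-to-one, it then determines $q_y$, and hence $y$.

Thus the $K$-coordinates of the elements $e_d$ and $y_\xi$ come from pairwise distinct ultrafilters on $D$. Given finitely many distinct ultrafilters, each one contains a set $B$ that is in none of the others, and evaluation at these sets shows that the corresponding $\chi_u$ are independent. So all the $e_d$ and $y_\xi$ together form an independent family.
\end{proof}

\subsection{Choosing the subgroup}

\begin{notation}
A pair $(G,S)$ is \emph{admissible} if $G$ is a subgroup of $\Gamma$ containing $E$, $S\subseteq\Gamma\setminus G$, and
\begin{enumerate}
\item[$a)$] $\pi|_G$ is one-to-one;
\item[$b)$] for each $y\in X$, if $L_y\cap G\neq\{0\}$ then $L_y\cap S\neq\emptyset$.
\end{enumerate}
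\end{notation}

The pair $(E,\emptyset)$ is admissible by Lemma \ref{lem.direct}. The union of a chain of admissible pairs, increasing in both coordinates, is admissible.

\begin{lemma}\label{lem.step}
Let $(G,S)$ be admissible, with $G$ free and $|G\cup S|<\cc$. Let $\lambda<\kappa$ and let $g=(g_i)_{i<\lambda}$ be a sequence in $G^\lambda$, with coordinates $g_i:\omega\to G$. Then there is an admissible pair $(G',S')$ such that $G\subseteq G'$, $S\subseteq S'$, $|G'\cup S'|=|G\cup S|$, $G'/G$ is free, and $g$ has an accumulation point in $(G')^\lambda$.
\end{lemma}

\begin{proof}
Let $F$ be the countable subgroup of $G^\omega$ generated by the $g_i$. Apply Lemma \ref{lem.avoid} in $H$ to $\{\pi\circ f:\,f\in F\}$ and $T=\pi[\langle G\cup S\rangle]$, obtaining $A$. Since $\Gamma^\lambda$ is countably compact, $g$ has a $p$-limit in $\Gamma^\lambda$ for some free ultrafilter $p$ with $A\in p$. Then each $f\in F$ has a $p$-limit $\ell(f)\in\Gamma$, and $\ell$ is a homomorphism. Put
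\[
G'=G+\ell[F].
\]
The point $(\ell(g_i))_{i<\lambda}\in(G')^\lambda$ is an accumulation point of $g$, and $|G'|=|G|$. The choice of $A$ and condition $a)$ give, for each $f\in F$,
\begin{equation}\tag{$*$}
\pi(\ell(f))\in T\ \Longrightarrow\ f|_A\text{ is eventually constant}\ \Longrightarrow\ \ell(f)\in G.
\end{equation}
Since $T$ is a subgroup containing $\pi[G]$, it follows that $G'\cap\pi^{-1}[T]=G$. Both $S$ and $\ker\pi$ lie in $\pi^{-1}[T]$. Hence $G'\cap S=\emptyset$ and $\pi|_{G'}$ is one-to-one.

The quotient $G'/G$ is generated by at most $\lambda$ elements. If $R=\Z_P$, it is a vector space and so it is free. Suppose that $R=\Z$, and that $m\ell(f)\in G$ with $m\geq1$. By $(*)$, the sequence $mf|_A$ is eventually constant. So is $f|_A$, because $G$ is torsion-free, and therefore $\ell(f)\in G$. Thus $G'/G$ is torsion-free. As $\lambda$ is finite in this case, $G'/G$ is free.

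It remains to define $S'$. Let $X'$ be the set of $y\in X$ such that $L_y\cap G=\{0\}$ and $L_y\cap G'\neq\{0\}$. By Lemma \ref{lem.direct}, a nonzero element lies in at most one $L_y$, so $|X'|\leq|G'|$. If $y\in X'$, then $L_y\not\subseteq G'$: otherwise $L_y$, of rank $\kappa$, would embed in $G'/G$, of rank at most $\lambda$. Obtain $S'$ by adding to $S$ one element of $L_y\setminus G'$ for each $y\in X'$. Then $(G',S')$ is as required.
\end{proof}

\begin{proposition}\label{prop.main}
In the setting of Notation \ref{not.setting}, there is a topological group $G$ without non-trivial convergent sequences, algebraically isomorphic to $R^{(\cc)}$, such that $G^\lambda$ is countably compact for all $\lambda<\kappa$ and $G^\kappa$ is not.
\end{proposition}

\begin{proof}
We build an increasing chain of admissible pairs $(G_\alpha,S_\alpha)$, for $\alpha\leq\cc$, with $G_\alpha$ free and $|G_\alpha\cup S_\alpha|\leq|\alpha|+\omega$. Fix a map $\alpha\mapsto(\beta_\alpha,\gamma_\alpha)$ from $\cc$ onto $\cc\times\cc$ with $\beta_\alpha\leq\alpha$. Once $G_\beta$ is defined, list all sequences in the powers $G_\beta^\lambda$, $\lambda<\kappa$, as $(g^{\beta,\gamma}:\,\gamma<\cc)$. This is possible because $\cc^\omega=\cc$.

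Start with $(E,\emptyset)$ and take unions at limit stages. Obtain the pair $(G_{\alpha+1},S_{\alpha+1})$ by applying Lemma \ref{lem.step} to $(G_\alpha,S_\alpha)$ and $g^{\beta_\alpha,\gamma_\alpha}$. As $G_{\alpha+1}/G_\alpha$ is free, any basis of $G_\alpha$ extends to a basis of $G_{\alpha+1}$. So freeness is preserved at successor and at limit stages. Let $(G,S)=(G_\cc,S_\cc)$, and give $G$ the topology inherited from $\Gamma$.

If $\lambda<\kappa$, a sequence in $G^\lambda$ involves only countably many elements of $G$. Since $\operatorname{cf}\cc>\omega$, it lies in $G_\beta^\lambda$ for some $\beta<\cc$, and so it received an accumulation point at some stage. Hence $G^\lambda$ is countably compact.

If $y\in G^\kappa$ were an accumulation point of $(z_n:\,n\in\omega)$, then $y\in X$ and $\{0\}\neq L_y\subseteq G$. By $b)$, the set $S$ would meet $G$, which it does not. Hence $G^\kappa$ is not countably compact.

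Finally, $\pi|_G$ is a continuous injection into $H$, so $G$ has no non-trivial convergent sequences. By Lemma \ref{lem.avoid}, $|G|=\cc$, and therefore $G\cong R^{(\cc)}$.
\end{proof}

\section{Non torsion groups and torsion groups}

To obtain Tomita's theorem, we only have to find the set $D$.

\begin{theorem}[Tomita]\label{thm.free}
Let $2\leq\kappa\leq\omega$. Let $H$ be a non torsion topological Abelian group without non-trivial convergent sequences such that $H^n$ is countably compact for all $n<\kappa$. Then the free Abelian group $G$ of size $\cc$ has a group topology without non-trivial convergent sequences such that $G^n$ is countably compact for all $n<\kappa$ and $G^\kappa$ is not.
\end{theorem}

\begin{proof}
Fix $h\in H$ of infinite order, and let $T$ be any countable subgroup of $H$. Apply Lemma \ref{lem.avoid} to $T$ and the one-to-one sequences $(mnh:\,n\in\omega)$, for $m\geq1$, obtaining $A$. If $a$ is an accumulation point of $(nh:\,n\in A)$, then $ma\notin T$ for all $m\geq1$. Thus every finite $\Z$-independent subset of $H$ can be enlarged, and $H$ has a countably infinite one. Apply Proposition \ref{prop.main} with $R=\Z$.
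\end{proof}

We write $H[m]=\{h\in H:\,mh=0\}$.

\begin{theorem}[Tomita]\label{thm.torsion}
Let $2\leq\kappa\leq\omega_1$. Let $H$ be an infinite torsion topological Abelian group without non-trivial convergent sequences such that $H^\lambda$ is countably compact for all $\lambda<\kappa$. Then $H[P]$ is infinite for some prime $P$. For every such $P$, the group $G=\Z_P^{(\cc)}$ has a group topology without non-trivial convergent sequences such that $G^\lambda$ is countably compact for all $\lambda<\kappa$ and $G^\kappa$ is not.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.avoid}, $H$ is uncountable, so some $H[m]$ with $m\geq1$ is infinite. The least such $m$ is prime, because $|H[jk]|\leq|H[j]|\cdot|H[k]|$.

If $H[P]$ is infinite, it is a $\Z_P$-vector space of infinite dimension. It is closed in $H$, so its powers below $\kappa$ are countably compact. Apply Proposition \ref{prop.main} to $H[P]$ with $R=\Z_P$.
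\end{proof}

The two applications announced in \cite{To19} follow as they do there.

\begin{example}
If there are $\cc$ incomparable selective ultrafilters, then Comfort's question has a free Abelian solution of size $\cc$ for each $\kappa$ with $2\leq\kappa\leq\omega$.
\end{example}

\begin{proof}
Under this assumption, $\Z^{(\cc)}$ has a group topology without non-trivial convergent sequences in which all finite powers are countably compact \cite{To15}. Use Theorem \ref{thm.free}.
\end{proof}

\begin{example}
In ZFC, Comfort's question has a Boolean solution of size $\cc$ for each $\kappa$ with $2\leq\kappa\leq\omega_1$.
\end{example}

\begin{proof}
By \cite{RST26}, there is a Boolean group $H$ of size $\cc$ without non-trivial convergent sequences such that $H^\omega$ is countably compact. Use Theorem \ref{thm.torsion}. (In \cite{To19}, the group $H$ comes from a modification of \cite{HvMRS21} communicated by Hru\v s\'ak.)
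\end{proof}

\section{Questions and Remarks}

Theorem \ref{thm.free} also holds for a non-Abelian $H$ with an element $h$ of infinite order, since we may replace $H$ by the closure of $\langle h\rangle$.

For $\kappa=\omega$, the free Abelian example in \cite{To19} is a subgroup of $H$. Our construction gives such a subgroup too, namely $\pi[G]$. Its finite powers are continuous images of those of $G$, and no non-trivial topological free Abelian group has a countably compact $\omega$-th power \cite{To98}. The latter fact also shows that Theorem \ref{thm.free} has no analogue with $G$ free Abelian and $\kappa=\omega_1$.

For $R=\Z_P$, Lemma \ref{lem.direct} holds for every $\kappa\leq\cc$. The bound $\kappa\leq\omega_1$ enters through the countability of $F$ in Lemma \ref{lem.step} and through the enumeration of sequences in Proposition \ref{prop.main}. Our argument does not answer the following.

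\begin{question}
Does Theorem \ref{thm.torsion} hold for $\omega_1<\kappa\leq\cc$, if $G$ is allowed to have any cardinality?
\end{question}

\begin{thebibliography}{99}

\bibitem{Co90} W. W. Comfort, \emph{Problems on topological groups and other homogeneous spaces}, in: Open Problems in Topology, North-Holland, 1990, 313--347.

\bibitem{vD80} E. K. van Douwen, \emph{The product of two countably compact topological groups}, Trans. Amer. Math. Soc. \textbf{262} (1980), 417--427.

\bibitem{HaJu76} A. Hajnal and I. Juh\'asz, \emph{A separable normal topological group need not be Lindel\"of}, General Topology Appl. \textbf{6} (1976), 199--205.

\bibitem{HvM91} K. P. Hart and J. van Mill, \emph{A countably compact topological group $H$ such that $H\times H$ is not countably compact}, Trans. Amer. Math. Soc. \textbf{323} (1991), 811--821.

\bibitem{HvMRS21} M. Hru\v s\'ak, J. van Mill, U. A. Ramos-Garc\'\i a and S. Shelah, \emph{Countably compact groups without non-trivial convergent sequences}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1277--1296.

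\bibitem{RST26} V. O. Rodrigues, P. J. Szeptycki and A. H. Tomita, \emph{Countable compactness in powers of topological groups and Ramsey theoretic variations of compactness}, preprint (2026), arXiv:2608.08943.

\bibitem{To98} A. H. Tomita, \emph{The existence of initially $\omega_1$-compact group topologies on free Abelian groups is independent of ZFC}, Comment. Math. Univ. Carolin. \textbf{39} (1998), 401--413.

\bibitem{To05} A. H. Tomita, \emph{Square of countably compact groups without non-trivial convergent sequences}, Topology Appl. \textbf{153} (2005), 107--122.

\bibitem{To05fm} A. H. Tomita, \emph{A solution to Comfort's question on the countable compactness of powers of a topological group}, Fund. Math. \textbf{186} (2005), 1--24.

\bibitem{To15} A. H. Tomita, \emph{A group topology on the free Abelian group of cardinality $\cc$ that makes its finite powers countably compact}, Topology Appl. \textbf{196} (2015), 976--998.

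\bibitem{To19} A. H. Tomita, \emph{A van Douwen-like ZFC theorem for small powers of countably compact groups without non-trivial convergent sequences}, Topology Appl. \textbf{259} (2019), 347--364; arXiv:1909.03357.

\bibitem{TR26} J. Trianon Fraga and V. O. Rodrigues, \emph{The Wallace problem and countably compact torsion-free Abelian groups in ZFC}, preprint (2026), arXiv:2608.17317.

\end{thebibliography}

\end{document}
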